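# Photon-optimal Gottesman-Kitaev-Preskill and cubic-phase states from a single parametric amplifier

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical quantum computing needs non-Gaussian states, which are usually prepared by counting photons from Gaussian light. The best quality that $n$ detected photons allow has so far been found numerically, for small $n$. Here we determine it asymptotically, with sharp constants. For Gottesman-Kitaev-Preskill (GKP) states the optimal effective squeezing is $\Delta^2\sim j^2/(2n)\approx2.89/n$, where $j$ is the first zero of the Bessel function $J_0$. For cubic-phase states the optimal variance of $\hat p-\gamma\hat q^2$ is asymptotic to $(\pi^2/12)(2\gamma/n)^{2/3}$. The lower bounds allow any number of modes, unlimited squeezing, feedforward and post-selection. One optical parametric amplifier with coherent inputs and single-photon heralding attains both. Its GKP states need no squeezed seed, optical switch or breeding. With ideal memories, the same states can be prepared exactly in a quasi-polynomial expected number of attempts.

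## I. Introduction

Gaussian operations on light are deterministic and scalable, but universal and fault-tolerant computation also requires non-Gaussian resources. Erkılıç *et al.* [1] proposed a common source for several of them: an optical parametric amplifier (OPA) whose idler is measured by a photon counter. Their simulations give photon-added states, approximate cubic-phase states and squeezed cats. From seeds squeezed by less than 3 dB, they report that the cats breed into GKP states [2] with 10–10.54 dB of squeezing. These results concern selected heralding patterns, and leave open how the quality scales and whether the detected photons are used efficiently.

For GKP states, one established route is cat breeding [3], for which Yung *et al.* recently proposed a near-deterministic supply of cats [4]. Another is direct heralding from a multimode Gaussian state [5]. Hanamura *et al.* reduced the photon count of such generators about threefold [6], and Fernández *et al.* optimised generators with up to 54 detected photons [7].

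All these schemes are limited by the stellar rank of their output, which cannot exceed the number of detected photons [8,9]. Marek studied the best GKP approximations in truncated Fock spaces [10]. Provazník *et al.* computed optimal GKP and cubic-phase figures of merit up to rank 10 [11], and Refs. [7,12] give further numerical values. To our knowledge, no sharp asymptotic law has been proved for either resource.

Here we prove both laws and attain them with a single OPA. This extends the platform of Ref. [1] to arbitrary quality, with a photon count that no protocol based on Gaussian optics and photon counting can improve at leading order. We also prove a worst-case bound on the cost of building these states with memories. All results are analytical, and the constructions assume ideal components.

## II. The Non-Gaussian Source

Let $\mathcal H_n$ be the span of $|0\rangle,\dots,|n\rangle$, with projector $\Pi_n$. A pure state has *stellar rank* at most $n$ if it lies in $U\mathcal H_n$ for some Gaussian unitary $U$. We represent $\sum_kc_k|k\rangle$ by its Bargmann function $F(z)=\sum_kc_kz^k/\sqrt{k!}$, for which

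$$\|F\|^2=\int|F(z)|^2e^{-|z|^2}\frac{d^2z}{\pi},\qquad |F(z)|^2\le\|F\|^2e^{|z|^2}.\tag{1}$$

The signal of an OPA is seeded with a coherent state. The idler is divided among $n$ modes, each mode is displaced, and we herald on exactly one photon in each. The displacements set the zeros of $F$. This way of programming a state goes back to Dakna *et al.* [13], and displaced-idler versions have been demonstrated for up to three photons [14]. We use it in the following quantitative form.

**Proposition 1.** *For every $G>1$, an OPA of intensity gain at most $G$ heralds any state in $\mathcal H_n$ exactly, from at most $n$ detected photons, with probability*

$$P\ge G^{-1}\left[(1-G^{-1})e^{-G}\right]^n.\tag{2}$$

We compare this source with all *counting protocols*. These use Gaussian states, Gaussian channels, Gaussian measurements and photon-number-resolving detectors on any finite number of modes. They may be adaptive, may accept any set of outcomes of non-zero probability, and return one mode. Loss and inefficient detection are included. We write $\bar n$ for the mean number of detected photons in an accepted run.

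## III. Results

### A. Optimal GKP States

The square GKP code of dimension $d$ has stabilisers $S_1=D(\ell)$ and $S_2=D(i\ell)$, where $\ell=\sqrt{\pi d}$ and $D$ is the displacement operator. Its effective squeezing [15] is

$$\Delta_i^2=-\frac{2}{\pi d}\ln|\langle S_i\rangle|,\qquad \Delta^2=\tfrac12(\Delta_1^2+\Delta_2^2),\tag{3}$$

or $-10\log_{10}\Delta^2$ in decibels. The stabilisers of Ref. [1] correspond to $d=1$, and a qubit has $d=2$. Let $j=2.4048\ldots$ be the first zero of $J_0$.

**Theorem 1.** *Fix $d$.*

*(i) There is a constant $C$, depending only on $d$, such that every counting protocol satisfies*

$$\Delta^2\ge\frac{j^2}{2\left[\bar n+C\sqrt{(\bar n+1)\ln(\bar n+2)}\right]}.\tag{4}$$

*(ii) For every pure logical state there are states $\psi_n\in\mathcal H_n$ whose logical Pauli expectation values converge to those of that state, and for which*

$$\Delta_1^2,\ \Delta_2^2\le\frac{j^2}{2n}\left[1+O\!\left(\sqrt{\ln n/n}\right)\right].\tag{5}$$

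By Proposition 1, the source heralds $\psi_n$ directly. Thus $(j^2/2+o(1))/\Delta^2$ detected photons are necessary and sufficient. The constant is the same for stabiliser states and magic states, and does not depend on $d$.

The optimal states are explicit:

$$|\psi_n\rangle\propto\Pi_n\sum_{k^2+l^2\le\rho^2}J_0\!\left(\frac{j\sqrt{k^2+l^2}}{\rho}\right)S_1^kS_2^l|\sigma\rangle,\qquad \ell\rho\sim\sqrt n.\tag{6}$$

Here $|\sigma\rangle$ selects the logical state, and for $d=1$ it can be the vacuum. A state of rank $n$ is confined to a phase-space ellipse of fixed area, while large stabiliser values require a slowly varying envelope. The best envelope is therefore the fundamental mode of a circular drum. It is the two-dimensional analogue of the sine window in phase estimation [16]. Lattice sums with general envelopes are studied in Ref. [17].

For a finite example with $d=1$, the state

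$$5|0\rangle+8|4\rangle-2|8\rangle+5|12\rangle+3|16\rangle-2|20\rangle\tag{7}$$

has more than 9.8 dB in each quadrature (Methods E). Twenty single-photon detections therefore suffice to pass the 9.75 dB threshold used in Ref. [1]. This is a trial vector of the kind optimised in Refs. [7,10], and we do not claim that 20 is minimal.

For comparison, breeding $M$ well-separated cats with zero homodyne outcomes gives peak amplitudes $\binom Mk$. For $d=1$, one stabiliser then equals

$$\sum_k\binom Mk\binom M{k+1}\Big/\binom{2M}{M}=\frac{M}{M+1}.$$

Breeding thus consumes of order $\Delta^{-2}$ cats, each of which must also grow as $\Delta$ decreases. For $M=2$ this idealised calculation caps $\Delta^2$ at 8.9 dB under definition (3). We have not reproduced the larger one-round values in Ref. [1], so they should not be compared directly with Eq. (7).

### B. Optimal Cubic-Phase States

The noise that an ancilla adds to a cubic-phase gate is governed by the variance of $\hat p-\gamma\hat q^2$, where $[\hat q,\hat p]=i$ [18]. This quantity tends to zero as the ancilla approaches the ideal cubic-phase state. We use it in place of the fidelity with a fixed finite-energy target used in Ref. [1].

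**Theorem 2.** *Fix $\gamma>0$. Among counting protocols that detect at most $n$ photons in every accepted run,*

$$\inf\operatorname{Var}(\hat p-\gamma\hat q^2)=(1+o(1))\,\frac{\pi^2}{12}\left(\frac{2\gamma}{n}\right)^{2/3}.\tag{8}$$

*The source of Sec. II, followed by one Gaussian unitary, attains this asymptotic value.*

The constant comes from the longest parabolic arc that fits inside an ellipse of given area. For $\gamma=1$ and $n=10$, the leading term is $0.281$, close to the numerical optimum $0.2747$ of Ref. [11].

### C. Generation with Quantum Memories

The guarantee in Eq. (2) is exponentially small in $n$. Memories allow a state to be assembled in stages: two stored states meet on a balanced beamsplitter, and we herald on vacuum in one output. After a failure, only the two inputs of that step are remade.

Such trees have been proposed for entangled states, Fock states and general superpositions [19]. González-Tudela *et al.* argued that vacuum-heralded trees avoid an exponential cost for arbitrary superpositions [20]. Our contribution is a way of grouping the zeros that gives a worst-case bound for every step.

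**Theorem 3.** *Every state in $\mathcal H_n$, $n\ge2$, is prepared exactly by such a tree with at most $n$ leaves. Each leaf is a one-detector source of gain at most 2. With ideal memories, the expected number of OPA attempts is at most $\exp[C'(\ln n)^{5/2}]$, where $C'$ is an absolute constant.*

The runs that contribute to the output still contain at most $n$ detected photons. The theorem applies to the optimal states above. It also applies to truncated cat states and, after a final Gaussian unitary, to photon-added squeezed states.

## IV. Discussion

We have found the optimal conversion of detected photons into GKP and cubic-phase quality, and shown that one OPA achieves both. The single-shot GKP construction removes the squeezed seed, the feedback switch, the homodyne post-selection and the final squeezer of Ref. [1]. Its quality has no ceiling at any fixed gain $G>1$. Conversely, Theorem 1 shows that additional modes, squeezing or feedforward cannot improve the leading photon count.

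The optimality concerns photon count, and not generation rate. Near-deterministic breeding [4] succeeds far more often than Eq. (2) guarantees, and we have not analysed our constructions under loss. Finite-size corrections to the GKP law are also substantial: at $n=20$ the leading term is $0.145$, while Eq. (7) gives about $0.102$. Whether the optimal constant can be reached at polynomial total cost remains open.

## V. Methods

### A. Success Probability of the Source

Let the target be $F(z)=\prod_{k=1}^n(z-\zeta_k)$. A target of lower degree uses fewer detectors. Take an OPA of gain $G_0$ and seed $|\beta\rangle$, with a suitable pump phase. After the idler is split, the Bargmann function is

$$G_0^{-1/2}\exp\Big[-\tfrac12|\beta|^2+\beta z/\sqrt{G_0}+z\sum_k\tau_kv_k\Big],\qquad\sum_k\tau_k^2=1-G_0^{-1},$$

where $v_k$ are the idler variables. We use

$$\langle1|D(\delta)e^{x\hat b^\dagger}|0\rangle=(x+\delta)e^{-|\delta|^2/2-\bar\delta x}.$$

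Displace idler mode $k$ by $-\tau_k\zeta_k$, and choose $\beta=-\sqrt{G_0}\sum_k\tau_k^2\bar\zeta_k$. The exponential factors in $z$ cancel, so the heralded state is proportional to $F$. Its probability is

$$P=G_0^{-1}e^{-|\beta|^2}\|F\|^2\prod_k\tau_k^2e^{-\tau_k^2|\zeta_k|^2}.$$

Set $t=1-1/G$, $m_k=\max(n,|\zeta_k|^2)$ and $\tau_k^2=t/m_k$. Then $G_0\le G$, $|\beta|^2\le Gt^2n$ and $\tau_k^2|\zeta_k|^2\le t$. Equation (1) and Jensen's formula on $|z|=\sqrt n$ give $\|F\|^2\ge e^{-n}\prod_km_k$. Hence

$$P\ge G^{-1}t^ne^{-n(1+t+Gt^2)}.$$

Since $1+t+Gt^2=G$, this proves Proposition 1. ∎

### B. Stellar Rank of the Heralded States

We recall the standard reduction [8,9]. Purify all Gaussian inputs and channels of a counting protocol. Heterodyne every discarded mode and append the results to the measurement record.

For a fixed record all adaptive choices are fixed, so the photon counts can be postponed to the end. Just before them, the Bargmann function is the exponential of a quadratic polynomial. Counting a total of $n$ photons applies $n$ derivatives at the origin of the measured variables. What remains is a Gaussian times a polynomial of degree at most $n$, which is a state of rank at most $n$. The accepted output is a mixture of such states.

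We will also use a Poisson tail bound. If $N$ is Poisson with mean $\mu$, its tail beyond $n$, on the side away from the mean, has probability at most

$$e^{n-\mu+n\ln(\mu/n)}\le e^{-(\sqrt n-\sqrt\mu)^2}.\tag{9}$$

This is the Chernoff bound combined with $\ln x\le2(\sqrt x-1)$.

### C. Lower Bound on the GKP Squeezing

The Faber–Krahn inequality [21] states that, for a bounded planar domain $\Omega$ and $B\in H_0^1(\Omega)$,

$$\int|\nabla B|^2\ge\frac{\pi j^2}{|\Omega|}\int|B|^2.$$

Because squeezing is unrestricted, we need a finite-difference version that is uniform over lattice shapes.

**Lemma 1.** *Let $u_1,u_2\in\mathbb C$ span a cell of area $A$. Let $g\in L^2(\mathbb C)$ vanish outside the disc $|\alpha|\le R$, and put $\mathcal D(g)=\sum_i\|g(\cdot-u_i)-g\|^2$. Then*

$$\sqrt{\mathcal D(g)}\ge\frac{j\sqrt A}{R+3j\sqrt A}\,\|g\|.$$

*Proof.* Normalise $\|g\|=1$. Put $s_i=\|g(\cdot-u_i)-g\|$, $s^2=s_1^2+s_2^2$ and $\kappa=j\sqrt A/R$. We must show $s\ge\kappa/(1+3\kappa)$, so we may assume $s<1/3$.

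Translating $g$ by $\lceil2R/|u_i|\rceil u_i$ makes it orthogonal to $g$. The triangle inequality gives $\sqrt2\le(2R/|u_i|+1)s_i$, and hence $|u_i|\le2Rs_i$. Therefore

$$R':=R+|u_1|+|u_2|\le R(1+2\sqrt2s).$$

For each base point $z$, define $g_z(k,l)=g(z+ku_1+lu_2)$ on $\mathbb Z^2$. Let $\mathcal D_z$ be the sum of its squared nearest-neighbour differences, and let $B_z$ be its bilinear interpolation on $\mathbb R^2$.

In the Fourier variables $\theta_i$ of $g_z$, write $\epsilon_i=2-2\cos\theta_i$. The quadratic forms $\|B_z\|^2$ and $\|\nabla B_z\|^2$ have multipliers

$$(1-\epsilon_1/6)(1-\epsilon_2/6)\quad\text{and}\quad\epsilon_1(1-\epsilon_2/6)+\epsilon_2(1-\epsilon_1/6),$$

while $\mathcal D_z$ has multiplier $\epsilon_1+\epsilon_2$. Thus $\|B_z\|^2\ge\|g_z\|^2-\mathcal D_z/6$ and $\|\nabla B_z\|^2\le\mathcal D_z$.

The function $B_z$ is supported in the ellipse $|z+xu_1+yu_2|\le R'$, which has area $\pi R'^2/A$. Apply Faber–Krahn and integrate $z$ over one cell:

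$$s^2\ge\frac{\kappa^2(1-s^2/6)}{(1+2\sqrt2s)^2}.$$

For $s<1/3$ we have $(1+2\sqrt2s)(1-s^2/6)^{-1/2}\le1+3s$. So $\kappa\le s(1+3s)$, and either $s\ge\kappa$ or $\kappa\le s(1+3\kappa)$. Both cases give the claim. ∎

To prove Theorem 1(i), define $\xi=2-|\langle S_1\rangle|-|\langle S_2\rangle|$. Since $-\ln x\ge1-x$, we have $\Delta^2\ge\xi/(\pi d)$.

First take a pure state $U\psi$ with $\psi\in\mathcal H_n$ and $n\ge2$. Up to phases, $U^\dagger S_iU=D(u_i)$, where $u_1,u_2$ span area $A=\pi d$. Let $f(\alpha)=\pi^{-1/2}|\langle\alpha|\psi\rangle|$, so that $\|f\|=1$. The coherent-state resolution of the identity gives

$$|\langle\psi|D(u)|\psi\rangle|\le\int f(\alpha)f(\alpha-u)\,d^2\alpha,$$

and therefore $\mathcal D(f)\le2\xi$.

Under the density $f^2$, the variable $|\alpha|^2$ is a mixture of Gamma variables of shape at most $n+1$. Its mass beyond $R^2$ is thus at most $\Pr(N\le n)$, with $N$ Poisson of mean $R^2$. Choose $R=\sqrt n+\sqrt{2\ln n}$ and let $g$ be the restriction of $f$ to that disc. Equation (9) gives $\|f-g\|\le1/n$. Lemma 1 now yields

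$$\sqrt{2\xi}\ge\Big(1-\frac1n\Big)\frac{j\sqrt{\pi d}}{R+3j\sqrt{\pi d}}-\frac{\sqrt8}{n}.$$

For large $n$ this implies

$$\xi\ge\frac{\pi dj^2}{2\varphi(n)},\qquad\varphi(n)=n+C\sqrt{(n+1)\ln(n+2)}.\tag{10}$$

The sets of states of rank at most $n$ are nested, so increasing $C$ extends Eq. (10) to all $n\ge0$.

Finally, $\xi$ is concave in the density operator. The function $\varphi$ is positive and concave, because the geometric mean of positive concave functions is concave. Hence $1/\varphi$ is convex. Methods B and Jensen's inequality give Eq. (10) with $\bar n$ in place of $n$, which proves Eq. (4). ∎

### D. Squeezing Level of the Bessel-Envelope States

For $\mu=(k,l)\in\mathbb Z^2$ write $S^\mu=S_1^kS_2^l$. Let $|\sigma\rangle$ be a fixed finite superposition of coherent states. The numbers $c(\mu)=\langle\sigma|S^\mu|\sigma\rangle$ decay as a Gaussian. Their sum $Z$ is the squared norm, in the logical space, of the ideal code vector $\sum_\mu S^\mu|\sigma\rangle$.

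For the vacuum, $c(\mu)=(-1)^{dkl}e^{-\pi d(k^2+l^2)/2}$, so

$$Z\ge1-\Big(\sum_{k\text{ odd}}e^{-\pi k^2/2}\Big)^2>0.$$

Logical Pauli operators are displacements and span all operators on the logical space. Applying a linear combination of them to the vacuum therefore gives a seed with $Z>0$ for any desired logical state.

For real, finitely supported $g$ on $\mathbb Z^2$, let $\Phi(g)=\sum_\mu g(\mu)S^\mu|\sigma\rangle$ and $\nabla_ig=g(\cdot-e_i)-g$. The stabilisers commute, so

$$\|\Phi(g)\|^2=Z\|g\|^2-\tfrac12\sum_\mu c(\mu)\|g(\cdot+\mu)-g\|^2=Z\|g\|^2+O(\|\nabla g\|^2).\tag{11}$$

The last step uses $\|g(\cdot+\mu)-g\|\le|\mu|\,\|\nabla g\|$. We also have $(S_i-1)\Phi(g)=\Phi(\nabla_ig)$.

Let $H(x)=J_0(j|x|)$ on the unit disc and $H=0$ outside, and put $h(\mu)=H(\mu/\rho)$. The function $H$ is Lipschitz and is smooth on the closed disc. Only $O(\rho)$ lattice points lie within a fixed distance of the circle $|\mu|=\rho$. Riemann sums therefore give

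$$\|h\|^2=\rho^2\!\int\! H^2+O(\rho),\qquad\|\nabla_ih\|^2=\int(\partial_iH)^2+O(\rho^{-1}),\qquad\|\nabla\nabla_ih\|^2=O(\rho^{-1}).$$

Since $H$ is a radial Dirichlet eigenfunction, $\int(\partial_iH)^2=\frac12j^2\int H^2$. Apply Eq. (11) to $h$ and to $\nabla_ih$. The normalised state $\phi\propto\Phi(h)$ then satisfies

$$2(1-\operatorname{Re}\langle S_i\rangle)=\|(S_i-1)\phi\|^2=\frac{j^2}{2\rho^2}\left[1+O(\rho^{-1})\right].\tag{12}$$

Choose $\ell\rho=\sqrt n-2\sqrt{\ln n}-r_\sigma$, where $r_\sigma$ is the largest coherent amplitude in $\sigma$. By Eq. (9), each coherent component of $\Phi(h)$ has norm at most $n^{-2}$ outside $\mathcal H_n$. There are $O(n)$ components with bounded coefficients, and $\|\Phi(h)\|=\Theta(\sqrt n)$. Hence $\|(1-\Pi_n)\phi\|=O(n^{-3/2})$, and truncation does not affect Eq. (12) at the stated order. Substitution into Eq. (3) gives Eq. (5).

For a logical Pauli operator $\bar P$, repeat the expansion in Eq. (11) with $\langle\sigma|\bar PS^\mu|\sigma\rangle$ in place of $c(\mu)$. This gives

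$$\langle\bar P\rangle=Z^{-1}\sum_\mu\langle\sigma|\bar PS^\mu|\sigma\rangle+O(1/n).$$

The leading term is the ideal logical expectation value, which completes Theorem 1(ii). ∎

### E. Squeezing Level of the Twenty-Photon State

The state (7) is invariant under a quarter rotation, so $\langle S_1\rangle=\langle S_2\rangle$. For $m\ge k$,

$$\langle m|S_1|k\rangle=e^{-\pi/2}\sqrt{k!/m!}\;\pi^{(m-k)/2}L_k^{(m-k)}(\pi).$$

The Laguerre recurrence gives, on the levels $0,4,\dots,20$ and to three decimals,

$$\begin{pmatrix}
.208&.419&.101&.009&.000&.000\\
.419&.297&-.252&.325&.123&.013\\
.101&-.252&-.254&.056&-.013&.272\\
.009&.325&.056&.131&.187&-.234\\
.000&.123&-.013&.187&.128&-.139\\
.000&.013&.272&-.234&-.139&-.171
\end{pmatrix}.$$

The Rayleigh quotient of Eq. (7) is $111.6/131=0.852$, with rounding error below $0.003$. Thus $\Delta_i^2<0.1043$, which is more than 9.8 dB.

### F. Non-Linear Squeezing of the Cubic-Phase States

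Variance is concave under mixing, so by Methods B it suffices to consider pure states of rank at most $n$. Put

$$W=(n/\gamma)^{1/3},\qquad x=\hat q/W,\qquad y=\hat p/(\gamma W^2)=-\tfrac in\partial_x.$$

Write the wavefunction as $\psi(x)=e^{inx^3/3}\chi(x)$ with $\|\chi\|=1$. Then

$$\|(\hat p-\gamma\hat q^2)\psi\|^2=W^{-2}\|\chi'\|^2.$$

A momentum displacement sets the mean to zero, so we may minimise this expression. With $w=\sqrt3/2^{1/3}$, Theorem 2 asserts that the infimum of $\|\chi'\|^2$ tends to $\pi^2/(4w^2)$.

For a Gaussian unitary $U$, the operator $U(\hat a^\dagger\hat a+\frac12)U^\dagger/n$ is the Weyl quantisation of a quadratic polynomial $Q(x,y)$ with minimum zero. The ellipse $Q\le1$ has area $2\pi$, and every such ellipse arises in this way. We use two geometric facts.

1. The points of the parabola $y=x^2$ at $x_0$ and $x_0\pm s$ span a triangle of area $s^3$. A triangle inside an ellipse of area $2\pi$ has area at most $3\sqrt3/2=w^3$.
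2. The arc $|x|\le s$ of this parabola lies in an ellipse of area $2\pi(s/w)^3$. Indeed, the unit disc contains $Y=2X^2-1$ for $|X|\le\sqrt3/2$, and we apply the map $x=2sX/\sqrt3$, $y=2s^2(Y+1)/3$.

*Construction.* Fix $s<w$ and a smooth normalised $\chi$ supported in $[-s,s]$. By fact 2, choose $Q$, independent of $n$, such that $M(x)=Q(x,x^2)\le(s/w)^3<1$ on this interval.

Conjugation by the cubic phase turns $\hat Q$ into $M+B/n$. Here $B$ is a second-order differential operator whose coefficients, and their derivatives, are bounded on $[-s,s]$ uniformly in $n$. Let $\phi_m$ be the normalised eigenfunction of $M+B/n$ with eigenvalue $E=(m+\frac12)/n$, where $m>n$. Then

$$\langle\phi_m,\chi\rangle=-n^{-1}\langle\phi_m,B(M-E)^{-1}\chi\rangle.$$

Every derivative of $(M-E)^{-1}$ is $O(1/E)$ on $[-s,s]$. Iterating the identity $k$ times gives $|\langle\phi_m,\chi\rangle|=O_k(m^{-k})$.

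Since $y-x^2$ is quadratic in the ladder operators divided by $\sqrt n$, we have $\|\phi_m'\|=O(nE)=O(m)$. Taking $k=3$, the removal of all components with $m>n$ changes both $\chi$ and $\chi'$ by $o(1)$ in norm. The remaining state lies in $U\mathcal H_n$. Letting $s\to w$ and letting $\chi$ approach $\cos(\pi x/2w)$, suitably normalised, proves the upper bound. Proposition 1 supplies the state.

*Lower bound.* Suppose states of rank at most $n$ satisfy $\|\chi_n'\|^2\le K$ along a sequence $n\to\infty$. We first localise them. For fixed $L$, let

$$\theta_s(x)=(2/\pi L^2)^{1/4}e^{-(x-s)^2/L^2}.$$

Then $\int\|\theta_s\chi_n\|^2ds=1$ and

$$\int\left[\|(\theta_s\chi_n)'\|^2+L^{-4}\|(x-s)\theta_s\chi_n\|^2\right]ds=\|\chi_n'\|^2+\frac{5}{4L^2}.$$

For some $s$, the normalised function $\theta_s\chi_n$ therefore has bracketed energy at most $K+2/L^2$.

Multiplication by $\theta_s$ preserves the polynomial-times-Gaussian form of $\psi$, and hence its rank. Translation of $\chi$ acts on $\psi$ as a translation and a quadratic phase, so it also preserves the rank. We replace $\chi_n$ by the localised function, translated to $s=0$. By Rellich compactness, a subsequence converges in $L^2$ to a continuous normalised $\chi$ with $\|\chi'\|^2\le K+2/L^2$.

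If $(a_n,b_n)\to(a,b)$, the Weyl relations give

$$\langle e^{it(a_nx+b_ny)}\rangle_{\psi_n}\longrightarrow\int|\chi(x)|^2e^{it(ax+bx^2)}dx.\tag{13}$$

Fix $\varepsilon>0$, and let $\mathcal E_n$ be the ellipse $Q_n\le(1+\varepsilon)^2$ associated with $\psi_n$. On normalised vectors in $\mathcal H_n$, every rotated quadrature obeys $\langle\hat q^{2k}\rangle\le[2(n+k)]^k$. By Markov's inequality, any linear observable thus falls outside its range on $\mathcal E_n$ with probability $o(1)$, uniformly in the observable.

It follows that whenever $\chi(x_0)\ne0$, the distance from $(x_0,x_0^2)$ to $\mathcal E_n$ tends to zero. Otherwise, along a subsequence, unit linear functionals would separate this point from $\mathcal E_n$ by a fixed gap, and we could take them to converge. Equation (13) would then put a probability bounded away from zero outside their range on $\mathcal E_n$, a contradiction.

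Suppose $\chi$ were non-zero on an interval longer than $2w$. The ellipses $\mathcal E_n$ would then approach the vertices of a fixed triangle of area greater than $w^3$. For small $\varepsilon$ this contradicts fact 1. Every component of $\{\chi\ne0\}$ therefore has length at most $2w$, and Wirtinger's inequality gives $\|\chi'\|^2\ge\pi^2/(4w^2)$. Letting $L\to\infty$ shows $K\ge\pi^2/(4w^2)$, which proves Theorem 2. ∎

### G. Success Probabilities in the Beamsplitter Tree

One step maps $F_+,F_-$ to $F(z)=F_+(z/\sqrt2)F_-(z/\sqrt2)$, with probability $\|F\|^2/(\|F_+\|^2\|F_-\|^2)$.

We use Banaszczyk's theorem [22]: if vectors $v_i\in\mathbb R^N$ have length at most $1/5$, and a convex body has standard Gaussian measure at least $1/2$, then some signed sum $\sum_i\pm v_i$ lies in that body.

**Lemma 2.** *Every polynomial $F$ of degree $m\ge2$ has such a factorisation, with degrees $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, whose success probability is at least $\exp[-C''(\ln m)^{3/2}]$. The constant $C''$ is absolute.*

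*Proof.* Take $F$ monic, and give its zeros $\zeta_k$ signs $\varepsilon_k$ that divide them as evenly as possible. Let $P_\pm$ be the corresponding monic factors, and put $F_\pm(z)=P_\pm(\sqrt2z)$.

The normalised Husimi density of $F_\pm$ has mean $|z|^2$ at most $m$. At least half its mass therefore lies in $|z|^2\le2m$. With $\mathcal B=\{|y|\le2\sqrt m\}$, this gives

$$\|F_\pm\|^2\le4m\max_{y\in\mathcal B}|P_\pm(y)|^2e^{-|y|^2/2}.\tag{14}$$

Let $Y$ be a complex Gaussian with $\mathbb E|Y|^2=1$, and set $\Lambda(y)=\mathbb E\ln|y+Y|^2$. Jensen's formula gives $\Lambda(y)=\mathbb E\ln\max(|y|^2,|Y|^2)$. Hence $\Lambda(y)\ge\ln|y|^2$, and differentiation in $|y|^2$ shows

$$\Lambda(y)=\Lambda(0)+\int_0^1\frac{1-e^{-s|y|^2}}{s}\,ds.\tag{15}$$

By Eq. (1),

$$\sum_k\Lambda(y-\zeta_k)=\mathbb E\ln|F(y+Y)|^2\le\ln\|F\|^2+|y|^2+1.$$

Put $V(y)=\sum_k\varepsilon_k\Lambda(y-\zeta_k)$. Then $2\ln|P_\pm(y)|^2\le\ln\|F\|^2+|y|^2+1\pm V(y)$, and Eq. (14) implies

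$$\|F_+\|^2\|F_-\|^2\le16e\,m^2\|F\|^2\exp\left[\tfrac12\left(\max_{\mathcal B}V-\min_{\mathcal B}V\right)\right].\tag{16}$$

It remains to choose signs for which $V$ varies by $O((\ln m)^{3/2})$. Split the integral (15) at $s=m^{-3}$. Since $|\nabla e^{-s|y|^2}|\le\sqrt s$, the lower part is $2m^{-3/2}$-Lipschitz. Its total contribution to the variation of $V$ on $\mathcal B$ is at most 8. Up to a constant, the upper part is $-K(y,\zeta_k)$, where

$$K(y,\zeta)=\int_{m^{-3}}^1e^{-s|y-\zeta|^2}\frac{ds}{s}.$$

This kernel is non-negative, positive semidefinite and 2-Lipschitz in $y$. Its diagonal value is $L=3\ln m$.

Take a $1/m$-net of $\mathcal B$ with $N_0=O(m^3)$ points. On the net and the zeros, write $K(y,\zeta)=\langle e_y,e_\zeta\rangle$ using real Gram vectors of squared length $L$. Pair the zeros arbitrarily and form $v_i=e_{\zeta_{2i-1}}-e_{\zeta_{2i}}$, so that $\|v_i\|^2\le2L$.

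By a union bound, the convex set on which $|\langle x,e_y\rangle|\le\sqrt{2L\ln(8N_0)}$ at every net point has Gaussian measure at least $3/4$. Intersect it with a large ball and apply Banaszczyk's theorem to the vectors $v_i/(5\sqrt{2L})$. This gives opposite signs within each pair such that, on the net,

$$\Big|\sum_k\varepsilon_kK(y,\zeta_k)\Big|\le10L\sqrt{\ln(8N_0)}+L.$$

The final $L$ allows for an unpaired zero. Passing from the net to $\mathcal B$ adds at most 2. Equation (16) now proves the lemma. ∎

Apply Lemma 2 recursively until all factors are linear. The tree has depth at most $\lceil\log_2n\rceil$. By Proposition 1 with $G=2$, each leaf takes at most $4e^2$ attempts on average. The expected cost of a node is the sum of its children's costs divided by its success probability. The total is therefore at most

$$4e^2n\exp\left[C''\lceil\log_2n\rceil(\ln n)^{3/2}\right],$$

which proves Theorem 3. ∎
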